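# Optimal error exponents in polynomial time for stochastic block models with growing degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test an Erdős–Rényi graph against a symmetric two-block stochastic block model above the Kesten–Stigum threshold. The signal-to-noise ratio is any constant larger than one, and the average degree diverges at an arbitrary rate. The errors of the likelihood ratio test are then exponentially small in the number of nodes, but evaluating the likelihood directly takes exponential time. We construct a polynomial-time test with the same error exponents. It attains the Chernoff information and, more generally, every optimal pair of positive exponents in which the type I exponent is at least the type II exponent. The test solves one semidefinite program and then maximizes the TAP functional over an explicit family of vectors. It can be made adaptive to the signal strength. The results also hold for the Rademacher spiked Wigner model. There we show, assuming that the negatively spiked Wishart problem is hard, that for strong signals the other end of the optimal curve cannot be reached efficiently.

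## 1 Introduction

Before recovering communities in a network, one has to decide whether there are any. The stochastic block model gives this question a precise form. Let $A$ be the adjacency matrix of a graph on $n$ nodes, let $p=p_n\in(0,1)$, and put $d=np(1-p)$. Draw labels $x$ uniformly from $\{\pm1\}^n$. Given the labels, the edges are independent, and we test
$$H_0:\ \mathbb P(A_{ij}=1\mid x)=p\qquad\text{vs.}\qquad H_1:\ \mathbb P(A_{ij}=1\mid x)=p+\frac{t\sqrt d}{n}\,x_ix_j .\tag{1.1}$$
Throughout, $t$ is fixed and $d\to\infty$. Complementing the graph changes the sign of $t$, so we take $t>0$ outside Section 4. We write $\mathbb P_0,\mathbb P_1$ for the two laws and $L_n=d\mathbb P_1/d\mathbb P_0$.

The value $t=1$ is the Kesten–Stigum threshold. The two laws are contiguous for $t<1$ and asymptotically singular for $t>1$; see [18] for bounded degrees and [4] for growing degrees. Banerjee and Ma [5] asked whether an efficient test can be exactly as good as the likelihood ratio test. For $t<1$ and $n^2p^3\to\infty$ they showed that a linear spectral statistic is. For $t>1$ they proved that their tests are consistent.

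Consistency leaves the comparison with the likelihood ratio open in the whole regime where communities can be detected. In that regime the Neyman–Pearson errors are $e^{-\Theta(n)}$, and consistent tests can be far worse. For example, if $p\to0$, a clique on $R\sqrt d$ nodes has null probability $e^{-o(n)}$, and it gives the normalized adjacency matrix an eigenvalue of at least about $R$. So the largest eigenvalue test with any fixed threshold has type I exponent zero. This leads to two questions:

- Above the threshold, can a polynomial-time test match the exponential error rates of the likelihood ratio test?
- Can it do so without knowing the signal strength?

### 1.1 Main contributions

1. For every $t>1$ and every rate of growth of $d$, we give a polynomial-time test whose total error has the optimal exponent, the Chernoff information. The same construction attains every point of the optimal curve at which the type I exponent is at least the (positive) type II exponent. This is Theorem 3.2, the main result.
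2. The optimal exponents in this range are given by a scalar fixed point equation and do not depend on the sparsity of the graph (Theorem 3.1). For a prescribed type I exponent, one test is optimal for a whole range of signal strengths of both signs (Proposition 4.1).
3. Some restriction on the exponents appears to be necessary. In the Gaussian version of the problem, a standard hardness hypothesis rules out efficient attainment of the opposite end of the curve when $t$ is large (Proposition 3.3).

### 1.2 Related works

Exact error rates of efficient tests have been studied below the threshold, where the errors do not vanish [5, 16, 19, 20]. Above it, the exponents of a largest eigenvalue test were computed in [8] for a Gaussian covariance model, and the joint large deviations of the top eigenpair of a spiked matrix in [9]. The mutual information of (1.1), which corresponds to one endpoint of the optimal curve, was found in [14]. We know of no earlier efficient test that attains the Chernoff information for (1.1) or for the Rademacher spiked Wigner model.

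In the Gaussian model, $L_n$ is the partition function of the Sherrington–Kirkpatrick model. Its fractional moments obey a Parisi-type formula [12, 13, 23], and Pei [21] has recently determined when that formula is replica symmetric. The Gaussian case of Theorem 3.1 is therefore essentially known. We include a short verification for the range we need, because the argument in [21] relies on an unrefereed input.

The TAP functional [24] was analyzed for $\mathbb Z_2$ synchronization in [10, 15]. Pei [22] shows that the maximum of a generalized TAP functional has the same large deviations as the free energy. That maximum is over the whole cube and gives no algorithm.

We borrow several ideas. Belius [6] bounds a partition function by TAP values through an adaptive exploration of the matrix. Our exploration is organized as a boosting argument, as in [25]. Gaussian comparison for TAP functionals is used in [10]. Comparing a semidefinite program on a sparse graph with its Gaussian analogue through low-rank solutions follows [17], and the smoothed Lindeberg method follows [11]. Proposition 3.3 uses the reduction of [3].

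### 1.3 Organization

Section 2 fixes notation. Section 3 states the main results and Section 4 treats adaptation. Section 5 outlines the proofs, and Section 6 lists what remains open. The appendix contains the proofs.

## 2 Definitions and notation

For vectors in $\mathbb R^n$ put $(x,y)=x^\top y/n$, $|x|=(x,x)^{1/2}$ and $|x|_1=n^{-1}\sum_i|x_i|$. Scalar functions act on vectors coordinatewise. For a symmetric matrix $M$, we write $M_+$ for its positive part, $\lambda_1(M)$ for its top eigenvalue, and $\|M\|$, $\|M\|_F$ for its operator and Frobenius norms. The letter $g$ denotes a standard Gaussian variable or vector.

In the *graph model*, $Y_{ij}=(A_{ij}-p)/\sqrt d$ for $i\ne j$, and $Y_{ii}=0$. In the *Gaussian model*, $Y=W$ under $\mathbb Q_0$ and $Y=W+txx^\top/n$ under $\mathbb Q_1$, where $W$ has density proportional to $\exp(-n\|W\|_F^2/4)$. The Gaussian likelihood ratio is
$$e^{nF(Y)}=2^{-n}\sum_x\exp\big(\tfrac t2x^\top Yx-\tfrac{nt^2}4\big).\tag{2.1}$$

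A sequence of tests with type I and type II errors $\alpha_n,\beta_n$ *attains* $(a,b)$ if $\alpha_n\le e^{-na+o(n)}$ and $\beta_n\le e^{-nb+o(n)}$.

Let $t>1$ and $s\in[1/2,1]$. By Lemma A.3, the equation
$$q=f_s(t^2q),\qquad f_s(v)=\frac{\mathbb E[\tanh^2(\sqrt vg)\cosh^s(\sqrt vg)]}{\mathbb E\cosh^s(\sqrt vg)},$$
has a unique positive root $q_s$. Define
$$\Lambda(s)=\log\mathbb E\cosh^s(t\sqrt{q_s}\,g)-\frac{st^2q_s}{2}+\frac{s(1-s)t^2q_s^2}{4},$$
$$I_0(s)=s\Lambda'(s)-\Lambda(s),\qquad I_1(s)=I_0(s)-\Lambda'(s),\qquad \mathcal C(t)=-\min_{1/2\le s\le1}\Lambda(s).$$
Finally, put
$$h(m)=-\tfrac{1+m}2\log(1+m)-\tfrac{1-m}2\log(1-m),\qquad \underline q=\Big(1-\frac1t\Big)\max\Big\{\frac{1+1/t}2,\ \frac{17}{20}\Big\}.$$

## 3 TAP statistics and likelihood ratio tests

Theorems 3.1 and 3.2 hold in both the graph model and the Gaussian model.

### 3.1 The exponents of the likelihood ratio test

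**Theorem 3.1.** *Let $t>1$.*

1. *For $s\in[1/2,1)$, we have $n^{-1}\log\mathbb E_{H_0}L_n^s\to\Lambda(s)$.*
2. *The function $\Lambda$ is strictly convex, and its minimizer $s_*$ lies in $(1/2,1)$.*
3. *For $s\in(1/2,1)$, rejecting when $L_n\ge e^{n\Lambda'(s)}$ attains $(I_0(s),I_1(s))$. No test attains $(I_0(s),b)$ with $b>I_1(s)$. Moreover $\inf(\alpha_n+\beta_n)=e^{-n\mathcal C(t)+o(n)}$.*

As $s$ increases from $s_*$ to $1$, the pair $(I_0,I_1)$ moves from $(\mathcal C(t),\mathcal C(t))$ to $(I_0(1),0)$. So $s\ge s_*$ is exactly the part of the curve where $I_0\ge I_1$.

### 3.2 A polynomial-time test with the same exponents

Fix $s\in[s_*,1)$ and put $\tau=\Lambda'(s)\ge0$. Given $\varepsilon>0$, a constant $H\ge1$ and an integer $K$, we define a statistic in three steps.

*Step 1.* Let $X$ be the Frobenius projection of $Y-(2+\varepsilon)I$ onto
$$\mathcal X=\{X\succeq0:\ X_{ii}\le H/n\ \text{for all } i\}.$$
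This is a robust substitute for the outlying part of the spectrum.

*Step 2.* Put $\mathcal U_0=\{Xw:|w|\le1\}$ and
$$\mathcal U_{j+1}=\{cw+c'w',\ \tanh(w+Yw'):\ w,w'\in\mathcal U_j,\ |c|,|c'|\le1\}.$$
Let $\mathcal M=\{\tanh(w+Yw'):w,w'\in\mathcal U_K\}$.

*Step 3.* With the TAP functional
$$G(m)=\frac t2(m,Ym)+\frac1n\sum_ih(m_i)+\frac{t^2}4(1-|m|^2)^2-\frac{t^2}4,$$
set
$$T=\max_{m\in\mathcal M}\ \min\{G(m)-\tau,\ |m|^2-\underline q-\varepsilon\}.$$

**Theorem 3.2.** *Let $t>1$ and $s\in[s_*,1)$, and let $\varepsilon>0$ be small. There are $H,K$ and a deterministically computed approximation $\widehat T$ of $T$ with the following properties.*

1. *The running time is $O(n^c)$, where $c$ is an absolute constant.*
2. *The test that rejects when $\widehat T\ge-\varepsilon/2$ attains $(I_0(s)-C\varepsilon,\ I_1(s)-C\varepsilon)$, where $C$ depends only on $t$.*

*In particular, for $s=s_*$ its total error is at most $e^{-n(\mathcal C(t)-C\varepsilon)+o(n)}$.*

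Letting $\varepsilon$ decrease slowly enough gives a polynomial-time sequence of tests that attains $(I_0(s),I_1(s))$ exactly. The constant in the running time depends on $t$ and $\varepsilon$ and is very large, so the theorem concerns complexity and not practice.

### 3.3 The other end of the curve

Bandeira, Kunisky and Wein [3] gave low-degree evidence for the following hypothesis.

**(W)** Fix $\gamma>1$ and $\vartheta\in(0,1)$, and let $x$ be uniform on $\{\pm1\}^n$. No randomized polynomial-time algorithm distinguishes, with vanishing errors, $\lceil n/\gamma\rceil$ samples of $N(0,I)$ from as many samples of $N(0,I-\vartheta xx^\top/n)$.

**Proposition 3.3.** *In the Gaussian model with $t>1.8$, some test attains $(0.1,(t-1.8)^2/4)$. If (W) holds and $t$ is large enough, no polynomial-time test with $\alpha_n\to0$ has type II exponent $(t-1.8)^2/4$ or larger.*

## 4 Adaptive tests

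Fix a type I exponent $a>0$. Call $t$ *admissible* if $|t|>1$ and $I_0(s)=a$ for some $s\in[s_*,1)$, with all quantities computed at $|t|$. In that case write $b(t)=I_1(s)$, the best type II exponent that is compatible with $a$.

**Proposition 4.1.** *For every compact set of admissible values and every $\varepsilon>0$, a single polynomial-time test attains $(a-\varepsilon,b(t)-\varepsilon)$ for all $t$ in the set.*

The density $p$ must be known. With probability $2^{1-n}$ all labels agree, and the graph is then Erdős–Rényi with another density. A test that is valid for all densities therefore has type II exponent at most $\log2$, while $\mathcal C(t)\to\infty$ as $t\to\infty$.

## 5 Outline of proofs

We first work in the Gaussian model.

*Type I error.* We bound $G$ over all $m$ with $|m|^2\ge\underline q$. On each sphere $|m|^2=q$, Slepian's inequality reduces this to a scalar problem. The bound at $q=q_s$ equals the optimal exponent. Proposition A.4 shows that no other radius does worse. Its proof uses Gaussian integration by parts with a few explicit test functions.

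*Type II error.* We write it as a null expectation of (2.1) and group the label vectors $x$. For each $x$, a boosting procedure started from the outlying eigenvectors reaches some $m\in\mathcal M$ in boundedly many steps, with $x-m$ nearly orthogonal to everything the procedure has examined. The labels assigned to $m$ contribute at most $e^{nG(m)}$ in conditional expectation. On the acceptance region $G(m)<\tau$, so the type I bound controls the type II error as well.

This argument needs $|m|^2\ge\underline q$. That can fail only if $x$ has little overlap with the outlying eigenvectors. We bound the probability of this event separately, and Lemma A.6 shows that its exponent is at least $\mathcal C(t)$.

*Passage to graphs.* The statistic $T$ is close to a max–min of $e^{O(n)}$ affine functions of $Y$. Lindeberg's method changes the tail probabilities of such a function only by a factor $e^{o(n)}$.

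## 6 Conclusion

Above the Kesten–Stigum threshold, efficient tests can match the likelihood ratio test in the exponent of the total error, and whenever type I errors are weighted more heavily. We have not determined how far below $s_*$ this continues. Our evidence for an eventual computational gap is conditional and concerns only the Gaussian model with large $t$. Bounded degrees and models with more than two blocks also remain open.

# Appendix

An event is *negligible* if its probability is at most $e^{-n(I_0(1)+1)}$ for large $n$. We use two standard facts about $W$.

- Its empirical spectral distribution is within any fixed Kolmogorov distance of the semicircle law, except with probability $e^{-cn^2}$ [1, Theorem 2.6.1].
- Its top eigenvalue satisfies a large deviation principle at speed $n$, with rate $\frac12\int_2^\lambda\sqrt{r^2-4}\,dr$ for $\lambda\ge2$ [7, Theorem 6.2].

## A Preliminary results

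### A.1 A family of scalar laws

For $\gamma<1$ let
$$\ell_\gamma(z)=\max_{|m|\le1}\{zm+h(m)+\gamma m^2/2\}\ge0 .$$
The maximizer is $m=\tanh y$, where $y-\gamma\tanh y=z$. Put $a=1-m^2$, $\mu=m/y$ and $J=dy/dz=(1-\gamma a)^{-1}$. Then
$$\ell_\gamma=\log\cosh y-\tfrac\gamma2m^2,\qquad \ell_\gamma'=m,\qquad \ell_\gamma''=a+\gamma a^2J,\qquad \partial_\gamma\ell_\gamma=\tfrac12m^2 .$$

For $s,v>0$, let $\langle\cdot\rangle$ be expectation when $z$ has density proportional to $\exp(s\ell_\gamma(z)-z^2/2v)$. Write
$$k=s+\gamma/v,\qquad B=\langle a^2J\rangle,\qquad \chi=\log\cosh y-ym/2 .$$
Integration by parts in $z$ gives, for smooth $\varphi(y)$ of moderate growth,
$$\langle y\varphi\rangle=v\langle J\varphi'+km\varphi\rangle.\tag{A.1}$$
The choice $\varphi=m^2/y$ has $\varphi'=a^2-(\mu-a)^2$. This choice and $\varphi=m$ give
$$\langle m^2\rangle-vB=v\langle k\mu m^2-(\mu-a)^2J\rangle,\tag{A.2}$$
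$$\langle ym\rangle=v\big(1-\langle m^2\rangle+\gamma B+k\langle m^2\rangle\big).\tag{A.3}$$

**Lemma A.1.** *For $y\ne0$, $(\mu-a)^2<\frac12\mu m^4$.*

*Proof.* With $w=m^2$, we have
$$S:=\frac{m-ay}{m^3}=\sum_{j\ge0}\Big(\frac1{2j+1}-\frac1{2j+3}\Big)w^j,\qquad \frac ym=\sum_{j\ge0}\frac{w^j}{2j+1}.$$
The claim is $S^2<y/(2m)$. Divide both sides by $1-w$ and compare the coefficients of $w^N$. It suffices to show that
$$\Big(1-\frac1{2N+3}\Big)^2<\frac12\sum_{j\le N}\frac1{2j+1}.$$
For $N=0,1,2$ this reads $\frac49<\frac12$, $\frac{16}{25}<\frac23$ and $\frac{36}{49}<\frac{23}{30}$. For $N\ge3$ the increment of the left side is at most $\frac4{(2N+1)(2N+3)}$, which is less than $\frac1{2(2N+1)}$. ∎

**Lemma A.2.**

1. *If $k\ge1/2$, then $vB<\langle m^2\rangle$.*
2. *If $\gamma\le0$ and $k\le1/2$, then $4\langle\chi\rangle<v\langle m^2\rangle$.*
3. *If $s=1$, $\gamma\le0$, $\langle m^2\rangle=q$, $v=t^2q$ and $vB\ge q$, then $q\le\underline q$.*

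*Proof.* (1) Since $\gamma<1$, we have $J\le m^{-2}$. Apply Lemma A.1 in (A.2).

(2) Let $c=\cosh y$, $j(y)=\int_0^yc^{-3/2}$ and $\varphi=2m-2c^{-1/2}j$. Then $\varphi$ is odd, $\varphi'=mc^{-1/2}j\ge0$, and $\varphi'+m\varphi/2=m^2$. Since $J\le1$, (A.1) gives $\langle y\varphi\rangle\le v\langle m^2\rangle$.

It remains to show $y\varphi>4\chi$ for $y>0$. Both sides vanish at $0$, and
$$(y\varphi-4\chi)'=c^{-1/2}\{2yc^{-3/2}-(2-ym)j\}.$$
This is positive if $ym\ge2$. It is also positive if $ym<2$, because there
$$\frac d{dy}\Big(\frac{2yc^{-3/2}}{2-ym}-j\Big)=\frac{2y(y-m)c^{-3/2}}{(2-ym)^2}>0 .$$

(3) Put $u=1/t$, so that $q/v=u^2$. Let $[\psi]=\langle m^2\psi\rangle/q$ and $\xi=3-[m^2]\in[2,3]$. We use Chebyshev's inequality for oppositely monotone functions of $|y|$ twice.

First, (A.2), $J\le1$ and Lemma A.1 give $k[\mu]\le\frac12[\mu m^2]\le\frac12[\mu][m^2]$. Hence $2k\le3-\xi$.

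Second, (A.1) with $\varphi=m-m^3/3$, for which $\varphi'=a^2$, gives
$$1+kv\xi/3\le[\mu^{-1}(1-m^2/3)]\le[\mu^{-1}]\,\xi/3 .$$
Hence $[\mu^{-1}]\ge kv+3/\xi$.

Since $\gamma vB\le\gamma q=-(1-k)vq$, (A.3) gives $q[\mu^{-1}]\le v(1-2q+2kq)$. Combining the three bounds yields
$$\frac{3u^2}\xi+\frac{q(1+\xi)}2\le1 .$$
It thus suffices to show that $P(\xi)=3u^2/\xi+\underline q(1+\xi)/2-1$ is nonnegative on $[2,3]$.

If $u\ge0.7$, then $\underline q=(1-u^2)/2$. In this case $P(3)=0$ and $P'\le-u^2/3+(1-u^2)/4<0$.

If $u\le0.7$, then $\underline q=0.85(1-u)$, and
$$P(2)=1.5u^2-1.275u+0.275>0,\qquad P(3)=(1-u)(0.7-u)\ge0 .$$
The critical point $\xi=u\sqrt{6/\underline q}$ lies in $[2,3]$ for $u$ in a closed subinterval of $(0,0.7)$. There the minimum of $P$ is $u\sqrt{6\underline q}+\underline q/2-1$. This is concave in $u$, and it equals $P(2)$ or $P(3)$ at the ends of the subinterval. So it is nonnegative. ∎

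**Lemma A.3.** *Let $s\in[1/2,1]$. The function $f_s(v)$ increases in $s$, and $f_s(v)/v$ decreases from $1$ to $0$ with negative derivative. Hence $q_s$ is well defined and analytic in $(s,t)$, and $f_s(t^2q)-q$ has the sign of $q_s-q$ for $q>0$. Moreover $t^2(1-q_s)<2$.*

*Proof.* Take $\gamma=0$, so that $f_s(v)=\langle m^2\rangle$. Its $s$-derivative is the covariance of $m^2$ and $\log\cosh y$, which is positive. The heat equation and Lemma A.2(1) give
$$f_s'(v)=\langle a^2\rangle-2(1-s)\langle m^2a\rangle-\tfrac{s(1-s)}2\operatorname{Var}(m^2)\le B<f_s(v)/v .$$
Finally, (A.1) with $\varphi=ma$ gives $0\le(3-s)\langle a^2\rangle-(2-s)\langle a\rangle$. At $v=t^2q_s$ this implies $1-q_s\le2B<2/t^2$. ∎

### A.2 The TAP functional under the null

Define
$$\Psi(s,q,\gamma)=\log\mathbb E\,e^{s\ell_\gamma(t\sqrt qg)}-\frac{s\gamma q}2-\frac{st^2q}2+\frac{s(1-s)t^2q^2}4,$$
so that $\Lambda(s)=\Psi(s,q_s,0)$. With $v=t^2q$, differentiation gives
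$$\partial_\gamma\Psi=\tfrac s2(\langle m^2\rangle-q),\qquad \partial_q\Psi=\tfrac s2\big\{\gamma(t^2B-1)+(1-s)t^2(q-\langle m^2\rangle)\big\}.\tag{A.4}$$
Also $\partial_s\Psi=\langle\ell_\gamma\rangle-\gamma q/2-v/2+(1-2s)vq/4$. When $\langle m^2\rangle=q$, (A.3) turns this into
$$\partial_s\Psi=\langle\chi\rangle-\frac{vq}4+\frac\gamma2(vB-q).\tag{A.5}$$

**Proposition A.4.** *Let $s\in[1/2,1)$ satisfy $\tau=\Lambda'(s)\ge0$. For each $q\in[\underline q,1]$ there are $r\in[s,1]$ and $\gamma<1$ such that $\Psi(r,q,\gamma)-r\tau\le-I_0(s)$.*

*Proof.* At $q=q_s$, equality holds with $(r,\gamma)=(s,0)$.

*Case $q>q_s$.* Put $\bar\gamma(q)=(1-s)t^2(q-q_s)$, which is less than $1$ by Lemma A.3. Let
$$V(q)=\min_{0\le\gamma\le\bar\gamma(q)}\Psi(s,q,\gamma),$$
a continuous function. Since $\partial_\gamma\Psi<0$ at $\gamma=0$, a minimizer has $\gamma>0$ and $\langle m^2\rangle\le q$.

Increase $q$ at unit speed and $\gamma$ at speed $(1-s)t^2$. This keeps $\gamma$ feasible. By (A.4), the derivative of $\Psi$ in this direction is $\frac s2\gamma(t^2B-1)$. It is negative, because $k\ge1/2$ and Lemma A.2(1) gives $t^2B<\langle m^2\rangle/q\le1$. Thus $V$ drops immediately to the right of every point of $(q_s,1)$. By continuity, $V(q)\le V(q_s)=\Lambda(s)$.

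*Case $\underline q\le q<q_s$.* Now let
$$V(q)=\min\{\Psi(r,q,\gamma)-r\tau:\ r\in[s,1],\ \gamma\le0\}.$$
Since $\Psi\ge r|\gamma|q/2-t^2/2$, the minimum may be taken over a fixed compact set. So it is attained and $V$ is continuous.

Consider a minimizer at some $q\in(\underline q,q_s)$. Since $f_r(v)\ge f_s(v)>q$, we have $\partial_\gamma\Psi>0$ at $\gamma=0$. Therefore $\gamma<0$ and $\langle m^2\rangle=q$.

Suppose that $vB\ge q$. Lemma A.2(1) gives $k<1/2$. Lemma A.2(2) and (A.5) then give $\partial_r\Psi<0\le\tau$, so minimality forces $r=1$. Lemma A.2(3) now gives $q\le\underline q$, a contradiction.

Hence $t^2B<1$, and $\partial_q\Psi>0$ by (A.4). So $V$ drops immediately to the left of every point of $(\underline q,q_s)$. By continuity, $V(q)\le V(q_s)\le-I_0(s)$. ∎

**Proposition A.5.** *Let $s,\tau$ be as above, and let $G^*=\max\{G(m):m\in[-1,1]^n,\ |m|^2\ge\underline q\}$. Then*
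$$\mathbb E_{\mathbb Q_0}\min\{1,e^{n(G^*-\tau)}\}\le e^{-nI_0(s)+o(n)}.$$

*Proof.* Let $G_q^*$ be the maximum of $G$ over $|m|^2=q$. On this set consider the process $\frac12m^\top Ym+q\sqrt{n/2}\,g_0$, where $g_0$ is an independent standard Gaussian. Its covariance is
$$\tfrac n2\{(m,m')^2+q^2\}\ge nq\,(m,m'),$$
with equality when $m=m'$. The right side is the covariance of $\sqrt q\,g^\top m$. Also
$$t\sqrt q\,g^\top m+\sum_ih(m_i)\le\sum_i\ell_\gamma(t\sqrt qg_i)-n\gamma q/2 .$$
Slepian's inequality, followed by integration over $g_0$, gives $\mathbb E\,e^{rnG_q^*}\le e^{n\Psi(r,q,\gamma)}$.

For $r\in[0,1]$ we have $\min\{1,e^z\}\le e^{rz}$. So Proposition A.4 gives $\mathbb E\min\{1,e^{n(G_q^*-\tau)}\}\le e^{-nI_0(s)}$ for each $q\ge\underline q$.

Sum this over a grid in $[\underline q,1]$ of mesh $1/n$ that contains $\underline q$. Shrinking $m$ to the nearest grid level below it changes $G$ by $o(1)$ when $\|Y\|\le R$. The event $\|Y\|>R$ is negligible for large $R$. ∎

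### A.3 A comparison of exponents

Let
$$\mathcal D(t)=\frac{t^2}4-t+\frac{\log t}2+\frac34,\qquad \omega(w)=\sup_{\lambda\ge2}\Big\{\frac w2(\lambda-2)-\frac12\int_2^\lambda\sqrt{r^2-4}\,dr\Big\}.$$
With $u=1/t$, we have $\mathcal D'(t)=\frac t2(1-u)^2$. The supremum is attained at $\lambda=\sqrt{4+w^2}$, so $\omega'(w)=w^2/(4+2\sqrt{4+w^2})$.

**Lemma A.6.** *For all $t>1$, $\mathcal C(t)\le\mathcal D(t)-\omega(t\underline q)$.*

*Proof.* Fix $s\in[1/2,1]$ and write $q=q_s$. Holding $v=t^2q$ fixed in $\Psi$, which is allowed by stationarity, gives $-\partial_t\Lambda(s)=\frac t2s(1-s)q^2$. The functions $\Lambda(s)$, $\mathcal D$ and $\omega(t\underline q)$ all tend to $0$ as $t\downarrow1$. It therefore suffices to prove $\rho_1+\rho_2\le1$, where
$$\rho_1=\frac{s(1-s)q^2}{(1-u)^2},\qquad \rho_2=\frac{\frac d{dt}\omega(t\underline q)}{\mathcal D'(t)} .$$

*Bounds on $\rho_1$.* Clearly $\rho_1\le1/(4(1-u)^2)$. Take $\gamma=0$ and $c=1-s/2$. By (A.1) with $\varphi=m^2/y$, and then maximizing over $\mu$,
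$$u^2=\langle\mu(2a+sm^2)-\mu^2\rangle\le\langle(1-cm^2)^2\rangle=1-2cq+c^2\langle m^4\rangle.\tag{A.6}$$
Since $\langle m^4\rangle\le q$, this gives $q\le(1-u^2)/(1-s^2/4)$. Hence
$$\rho_1\le\frac{s(1-s)}{1-s^2/2}(1+u)^2\le(1-2^{-1/2})(1+u)^2\le0.293(1+u)^2 .$$

For a third bound, apply (A.1) with $\varphi=m^4/y$. Since $0<\mu\le1$,
$$\langle m^4\rangle=v\big\langle m^2\{a(4\mu-\mu^2)+m^2(s\mu-\mu^2)\}\big\rangle\le v\{3q-(3-s^2/4)\langle m^4\rangle\}.$$
We have $3-s^2/4\ge3.9c$ on $[1/2,1]$. With $z=cq$, (A.6) therefore gives
$$1-u^2\ge2z-\frac{3z^2}{u^2+3.9z}.$$
The right side increases in $z$. At $z=1.2\sigma$, where $\sigma=1-u$, it exceeds the left side by
$$\sigma\,\frac{0.4-2.248\sigma+3.08\sigma^2+\sigma^3}{1+2.68\sigma+\sigma^2}.$$
Since $\sigma^3\ge\sigma/3-2/27$, the numerator is at least $0.325-1.915\sigma+3.08\sigma^2$, which has negative discriminant. Thus $cq\le1.2(1-u)$. Finally $c^2-2s(1-s)=(1-3s/2)^2\ge0$, so $\rho_1\le0.72$.

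*Bounds on $\rho_2$.* If $u\ge0.7$, then $w=t\underline q=(t-u)/2$. The bound $\omega'(w)\le w^2/8$ gives
$$\rho_2\le\frac{(1+u^2)(1+u)^2}{32u}\le\frac14,$$
where the last step uses convexity on $[0.7,1]$. If $u\le0.7$, then $w=0.85(t-1)$ and $\rho_2=0.85^3t/(2+\sqrt{4+w^2})$. Here we use $\sqrt{4+w^2}\ge w$ or $\sqrt{4+w^2}\ge1.6+0.6w$.

The bounds combine as follows.

| range of $u$ | bound on $\rho_1$ | bound on $\rho_2$ | sum at the endpoints, rounded up |
|---|---|---|---|
| $[0,0.2]$ | $1/(4(1-u)^2)$ | $0.6142/(0.85+1.15u)$ | $0.973,\ 0.960$ |
| $[0.2,0.56]$ | $0.293(1+u)^2$ | $0.6142/(0.51+3.09u)$ | $0.967,\ 0.988$ |
| $[0.56,0.7]$ | $0.72$ | $0.6142/(0.51+3.09u)$ | $0.995,\ 0.950$ |
| $[0.7,1]$ | $0.72$ | $0.25$ | $0.970,\ 0.970$ |

In each row the sum is convex in $u$, so it is less than $1$ throughout. ∎

### A.4 Universality at exponential scale

Call $S(Y)$ *simple* if
$$S(Y)=\max_{\alpha}\min_{\beta}\{c_{\alpha\beta}+n^{-1}\operatorname{tr}(M_{\alpha\beta}Y)\},$$
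where the index sets have size $e^{O(n)}$ and the entries of the matrices $M_{\alpha\beta}$ are uniformly bounded.

**Lemma A.7.** *We have $\mathbb E_{\mathbb P_0}e^{snF}=e^{o(n)}\mathbb E_{\mathbb Q_0}e^{snF}$ for $s\in[0,1]$. If $S$ is simple, then for $i=0,1$, real $b$ and $\varepsilon,R>0$,*
$$\mathbb P_i(S\ge b)\le e^{o(n)}\{\mathbb Q_i(S\ge b-\varepsilon)+e^{-Rn}\}.$$
*The analogous bound holds for lower tails.*

*Proof.* Suppose $\Theta(Y)>0$, and suppose its first three derivatives in each entry are bounded by $C\Theta$. Changing an entry by $y$ then changes $\Theta$ by a factor of at most $e^{C|y|}$.

Condition on $x$. Corresponding off-diagonal entries of the two models have equal means. Their second moments differ by $O(1/(n\sqrt d))$, and $\mathbb E|Y_{ij}|^3e^{C|Y_{ij}|}=O(1/(n\sqrt d))$ in both. By Taylor expansion at zero, replacing one such entry multiplies $\mathbb E\Theta$ by $1+O(1/(n\sqrt d))$. Replacing a diagonal entry multiplies it by $1+O(n^{-1/2})$. The total factor is $e^{O(n/\sqrt d)}$. Taking $\Theta=e^{snF}$ proves the first claim.

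For the second, let $l_{\alpha\beta}$ denote the affine functions, and put
$$\tilde S=\frac1{\lambda n}\log\sum_\alpha\Big(\sum_\beta e^{-\lambda nl_{\alpha\beta}}\Big)^{-1}.$$
For a large constant $\lambda$ we have $|\tilde S-S|\le\varepsilon/3$, and the first three entrywise derivatives of $n\tilde S$ are bounded. Take $\Theta=e^{n\phi(\tilde S)}$, where $\phi:\mathbb R\to[-R,0]$ is smooth, equals $0$ above $b-\varepsilon/3$, and equals $-R$ below $b-2\varepsilon/3$. Reflecting $\phi$ handles lower tails. ∎

## B Proofs of main results

### B.1 Proof of Theorem 3.1

**Reduction to the Gaussian model.** Let $\Sigma=\sum_{i<j}Y_{ij}^2$. Since $|Y_{ij}|\le d^{-1/2}$,
$$\log\frac{d\mathbb P_1(\cdot\mid x)}{d\mathbb P_0}=\sum_{i<j}\log(1+tx_ix_jY_{ij})=\frac t2x^\top Yx-\frac{t^2}2\Sigma\,(1+O(d^{-1/2})).\tag{B.1}$$
By Bernstein's inequality, $|\Sigma-n/2|\le\varepsilon n$ except with probability $e^{-c\varepsilon^2nd}$, under either hypothesis. By Hölder's inequality, the exceptional event does not affect moments of order $s<1$. So Lemma A.7 reduces part 1 to the Gaussian model.

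**The Parisi problem.** For a distribution function $\zeta$ on $[0,1]$, let $\Phi_\zeta$ solve
$$\partial_r\Phi+\tfrac{t^2}2\{\Phi_{xx}+\zeta(r)\Phi_x^2\}=0,\qquad \Phi(1,x)=\log\cosh x .$$
The fractional moment formula ([23]; [13, Theorem 2.1]; in this form, [12, Theorem 2.1]) states that for $0<s<1$,
$$\lim_n\frac1{sn}\log\mathbb E_{\mathbb Q_0}e^{snF}=\inf_{\zeta(0)\ge s}\mathcal P(\zeta),\qquad \mathcal P(\zeta)=\Phi_\zeta(0,0)-\frac{t^2}2\int_0^1r\zeta(r)\,dr-\frac{t^2}4 .$$
Let $\zeta_*$ equal $s$ on $[0,q_s)$ and $1$ afterwards, and write $\Phi=\Phi_{\zeta_*}$. The Cole–Hopf transform gives $\mathcal P(\zeta_*)=\Lambda(s)/s$. We show that $\zeta_*$ is a minimizer.

Let $b$ be a Brownian motion. By [2, Theorem 3], $\Phi_\zeta(0,0)$ is the maximum, over adapted controls $|\alpha_r|\le1$, of
$$\mathbb E\Big[\log\cosh\Big(t^2\!\int_0^1\zeta\alpha\,dr+tb_1\Big)-\frac{t^2}2\int_0^1\zeta\alpha^2dr\Big].$$
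For $\zeta_*$ the optimal control is the martingale $\alpha_r=\Phi_x(r,X_r)$, where $dX_r=t^2\zeta_*\alpha_r\,dr+t\,db_r$ and $X_0=0$. Use this control for $\zeta$ and apply convexity of $\log\cosh$. With $\Gamma(r)=\mathbb E\alpha_r^2$, this gives
$$\mathcal P(\zeta)-\mathcal P(\zeta_*)\ge\frac{t^2}2\int_0^1(\zeta-\zeta_*)(\Gamma(r)-r)\,dr .$$
Now $\zeta\ge\zeta_*$ before $q_s$ and $\zeta\le\zeta_*$ after it. Also $\Gamma(q_s)=q_s$, by the density of $X_r$ given below. It is therefore enough to prove that $\Gamma(r)/r$ is nonincreasing.

Fix $r$, and let $v=t^2r$ and $U=\Phi_x(r,\cdot)$. Itô's formula gives $\Gamma'=t^2\,\mathbb EU'(X_r)^2$. The law of $X_r$ has an even density proportional to $e^{-x^2/2v+\psi(x)}$. Integrating by parts as in (A.2),
$$\Gamma-r\Gamma'=v\,\mathbb E\big[\psi'U^2/x-(U/x-U')^2\big].$$
This is nonnegative once we show that, for $x>0$,
$$\psi'\ge sU\qquad\text{and}\qquad (U-xU')^2\le\tfrac12xU^3 .\tag{B.2}$$

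*The case $r\le q_s$.* By Girsanov's theorem $\psi=s\Phi(r,\cdot)$, so the first inequality is an equality. Use the reversed time $t^2(q_s-r)$, and put $\mathcal L=\frac12\partial_x^2+sU\partial_x$ and $\Xi=U'+U^2$. Differentiating the equation gives
$$\partial U''=\mathcal LU''+3sU'U'',\qquad \partial\Xi'=\mathcal L\Xi'+sU'\Xi'-2(1-s)U'U''.$$
These functions are bounded and odd, and $U'\ge0$. Initially $U=\tanh$ and $\Xi=1$. The maximum principle on $x>0$ gives first $U''\le0$ and then $\Xi'\ge0$.

Fix $x>0$ and let $\kappa^2=\Xi(x)$. Then $U'\le\kappa^2-U^2$ on $[0,x]$. Hence $U(x)=\kappa m$, where $m=\tanh y$ and $y\le\kappa x$. Moreover $U'(x)=\kappa^2a$. Concavity of $U$ gives $0\le U-xU'\le\kappa(m-ya)$. Lemma A.1 then gives $(U-xU')^2\le\frac12\kappa^2ym^3\le\frac12xU^3$.

*The case $r>q_s$.* Here $U=\tanh$, and the second inequality follows from Lemma A.1. With $\theta=q_s/r$ and $Z\sim N(\theta x,\theta(1-\theta)v)$, we have
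$$e^{\psi(x)}\propto\cosh x\cdot\mathbb E\cosh^{s-1}Z .$$
The function $\mathbb E[\tanh Z\mid|Z|]$ increases in $|Z|$, while $\cosh^{s-1}$ decreases. Therefore
$$\psi'(x)\ge\tanh x-(1-s)\theta\,\mathbb E\tanh Z\ge s\tanh x .$$
The last step uses $\tanh(c+w)+\tanh(c-w)\le2\tanh c$ for $c\ge0$. This proves part 1.

**Parts 2 and 3.** The function $\Lambda$ is analytic, and it is convex by part 1. By (A.5) and Lemma A.2(2), $\Lambda'(1/2)<0$. Also $\Lambda(1)=0$. For $s<1$ we have $\Lambda(s)<0$, because $\Psi(s,q,0)$ decreases from $0$ on $(0,q_s)$. Hence $\Lambda'(1)>0$, and part 2 follows.

Markov's inequality gives the exponents of the likelihood ratio test. For the converse, tilt the null law by $L_n^s$. Since $\Lambda$ is differentiable, $n^{-1}\log L_n\to\Lambda'(s)$ in probability under the tilted law. Changing measure back shows that every test satisfies
$$\alpha_ne^{nI_0(s)}+\beta_ne^{nI_1(s)}\ge e^{-o(n)} .$$
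At $s=s_*$ this gives the total error. For the remaining claim, apply it at a point slightly below $s$, and use that $I_0$ is strictly increasing and $I_1$ is continuous. ∎

### B.2 Proof of Theorem 3.2: the Gaussian model

We show that $K$ and $H$ can be chosen so that, for large $n$,
$$\mathbb Q_0(T\ge-\varepsilon)\le e^{-n(I_0(s)-O(\varepsilon))},\qquad \mathbb Q_1(T<-\varepsilon/4)\le e^{-n(I_1(s)-O(\varepsilon))}.\tag{B.3}$$
Implied constants depend only on $t$. If $T\ge-\varepsilon$, then $G^*\ge\tau-\varepsilon$. So the first bound follows from Proposition A.5.

For the second bound, the constants are chosen in the order $R,\delta,K,\xi,\theta,H$. Let $\Omega$ be the event that

- $\|Y\|\le R$;
- $\operatorname{tr}(Y-(2+\varepsilon)I)_+\le R$;
- the spectral distribution of $Y$ is within Kolmogorov distance $\theta$ of the semicircle law.

The function $\|(Y-(2+\varepsilon/2)I)_+\|_F$ is 1-Lipschitz and has median zero under $\mathbb Q_0$ for large $n$. Also $(z-\varepsilon/2)_+\le z_+^2/(2\varepsilon)$. By Gaussian concentration, $\mathbb Q_0(\Omega^c)$ has an arbitrarily large exponent when $R$ is large. Since $\mathbb E_{\mathbb Q_0}e^{2nF}\le e^{nt^2/2}$, Cauchy–Schwarz lets us fix $R\ge1$ so that $\Omega^c$ is negligible under both laws, for every fixed $\theta$.

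**Step 1: removing the semidefinite constraint.** By the optimality conditions for the projection,
$$X=(Y-\Delta_0-(2+\varepsilon)I)_+$$
for a diagonal $\Delta_0\succeq0$ supported where $X_{ii}=H/n$. On $\Omega$,
$$\tfrac Hn\operatorname{tr}\Delta_0=\operatorname{tr}(\Delta_0X)=\operatorname{tr}\big((Y-(2+\varepsilon)I)X\big)-\|X\|_F^2\le R^2 .$$
Round the entries of $\Delta_0$ down to multiples of $\xi$, and call the result $\Delta$. Put $X_\Delta=(Y-\Delta-(2+\varepsilon)I)_+$. The positive part is a projection onto a convex set, so
$$\|X-X_\Delta\|_F^2\le\operatorname{tr}\big((\Delta-\Delta_0)(X-X_\Delta)\big)\le\xi\operatorname{tr}X_\Delta\le\xi R .$$

Define $\mathcal M_\Delta$ and $T_\Delta$ by using $X_\Delta$ in place of $X$. On $\Omega$, the operations that generate $\mathcal M$ are Lipschitz in $|\cdot|$, with constants independent of $H$, and $G$ is uniformly continuous. So for small $\xi$ we have $|T-T_\Delta|\le\varepsilon/4$.

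Take $H=R^2/(\xi\theta)$. Then $\Delta/\xi$ has nonnegative integer entries with sum at most $\theta n$. For small $\theta$ there are at most $e^{\varepsilon n}$ such matrices. It therefore suffices to bound $\mathbb Q_1(T_\Delta<0,\ \Omega)$ uniformly over *deterministic* diagonal $\Delta\succeq0$ with at most $\theta n$ nonzero entries.

Fix such a $\Delta$, and let $Z=Y-\Delta$. Let $V_0$ be the span of the eigenvectors of $Z$ with eigenvalue above $2+2\varepsilon$. On $\Omega$ we have $\dim V_0\le R/\varepsilon$. Every unit vector of $V_0$ equals $X_\Delta w/\varepsilon$ for some $|w|\le1$. We write $\Pi_V$ for orthogonal projection onto $V$.

**Step 2: the outliers are correlated with the labels.** We claim that
$$\mathbb Q_1\big(|\Pi_{V_0}x|^2<\underline q+2\varepsilon,\ \Omega\big)\le e^{-n(\mathcal C(t)-O(\varepsilon))}.\tag{B.4}$$
Choose a set $S$ of $n_1=n-\lfloor\theta n\rfloor$ coordinates on which $\Delta$ vanishes. Let $N$ be the $S\times S$ block of $Z-(Z-(2+2\varepsilon)I)_+$. Then $N\preceq(2+2\varepsilon)I$. On the event in (B.4), for small $\theta$,
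$$x^\top Yx\le x_S^\top Nx_S+n(\underline q+2\varepsilon)(\lambda_1(Y)-2)_++n\varepsilon .$$
Insert this into (2.1). Under $\mathbb Q_0$, the joint law of $N$ and the spectrum of $Y$ is invariant under rotations of $\mathbb R^S$. So we may replace $x_S$ by a uniform point $\sigma$ on the sphere of radius $\sqrt{n_1}$.

For $M\succ0$, the volume formula for ellipsoids and the bound $\log z\le z-1$ give
$$(\det M)^{-1/2}=\mathbb E_\sigma(\sigma^\top M\sigma/n_1)^{-n_1/2}\ge\mathbb E_\sigma e^{-(\sigma^\top M\sigma-n_1)/2}.$$
Take $M=t((2+3\varepsilon)I-N)$. The matrix $N$ differs from a principal block of $Y$ by rank at most $R/\varepsilon$. So on $\Omega$ its spectral distribution is within $O(\theta)$ of the semicircle law. The semicircle integral of $\log(2-\lambda)$ is $1/2$, and the eigenvalues of $M/t$ are at least $\varepsilon$. For small $\theta$, therefore, $n_1^{-1}\log\det M\ge\log t+\frac12-\varepsilon$. It follows that
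$$e^{-nt^2/4}\,\mathbb E_\sigma e^{\frac t2\sigma^\top N\sigma}\le e^{-n(\mathcal D(t)-O(\varepsilon))}.$$
By the large deviation principle for $\lambda_1$, the remaining factor has expectation at most $e^{n(\omega(t\underline q)+O(\varepsilon))}$ on $\Omega$. Lemma A.6 now gives (B.4).

**Step 3: an exploration of the matrix.** A *state* consists of a vector $z$ and a subspace $V\supseteq V_0$. Write $m=\tanh z$ and $\tilde m=\Pi_Vm$. Start at $(0,V_0)$. A move is one of
$$z\mapsto z+\delta w,\qquad z\mapsto z+\delta Y\tilde m/R,\qquad z\mapsto(1-\delta/2)z,$$
where $w$ belongs to a $1/2$-net of the unit sphere of $V$. After a move, add $m$ to $V$ if $|m-\Pi_Vm|>\delta$. Thus $|m-\tilde m|\le\delta$ in every state.

Equip $V$ with the basis obtained from the eigenvectors by Gram–Schmidt, and fix the nets in these coordinates. A *path* is a sequence of at most $4/\delta^2$ move labels. When $\dim V_0\le R/\varepsilon$, the number of paths is bounded independently of $n$.

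Along a path, $z=w+Yw'$ with $w,w'\in V$ of bounded norm. Each Gram–Schmidt step divides by a number larger than $\delta$. By induction, there is $K=K(\delta,\varepsilon,R)$ such that, on $\Omega$, every $m$ on every path lies in $\mathcal M_\Delta$.

Call $x\in\{\pm1\}^n$ *calibrated* at a state if
$$|\Pi_V(x-m)|\le2\delta,\qquad (x-m,Y\tilde m)\le R\delta,\qquad (x-m,z)\ge-\delta .$$
On $\Omega$, every $x$ is calibrated at the end of some path. To see this, consider the potential
$$n^{-1}\sum_i\{\log(2\cosh z_i)-x_iz_i\}.$$
It is nonnegative, starts at $\log2$, and has gradient $m-x$.

- If the first or second condition fails, some move $z\mapsto z+\delta w$ has $|w|\le1$ and $(x-m,w)>\delta$. It lowers the potential by at least $\delta^2/2$.
- If the third condition fails, the third move lowers the potential by at least $\delta^2/2-\delta^2/4$, because $z^2/\cosh^2(z/2)\le2$.

So a calibrated state is reached within $4/\delta^2$ moves.

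At a calibrated state put $x^\perp=x-\Pi_Vx$. Then $|x-\tilde m-x^\perp|\le2\delta$ and $|\Pi_Vx-m|\le3\delta$. Consequently
$$|m|^2\ge|\Pi_{V_0}x|^2-6\delta,\qquad |x^\perp|^2\le1-|m|^2+6\delta,\tag{B.5}$$
and on $\Omega$,
$$(x,Yx)\le(\tilde m,Y\tilde m)+(x^\perp,Yx^\perp)+O(R\delta).\tag{B.6}$$
Markov's inequality and the third condition show that the fraction of calibrated vectors is at most
$$\exp\Big(\sum_i\log\cosh z_i-m^\top z+\delta n\Big)=\exp\Big(\sum_ih(m_i)+\delta n\Big).\tag{B.7}$$

**Step 4: the unexplored part of the matrix.** Fix a path. Let $\mathcal F$ be generated by the outlying eigenpairs of $Z$ and by the products $Yw$, $w\in V$, revealed along the path. We claim that for every $\mathcal F$-measurable $y\perp V$,
$$\mathbb E_{\mathbb Q_0}\big[e^{\frac t2y^\top Yy}\mid\mathcal F\big]\le e^{nt^2|y|^4/4}.\tag{B.8}$$

Condition first on the outlying eigenvalues $\lambda_l$ and their eigenvectors. Let $Z',\Delta'$ be the compressions of $Z,\Delta$ to $V_0^\perp$. By Weyl's integration formula, $Z'$ has density proportional to
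$$\rho(Z')\,e^{-\frac n4\|Z'+\Delta'\|_F^2},\qquad \rho(Z')=\mathbf 1\{Z'\preceq(2+2\varepsilon)I\}\prod_l\det(\lambda_lI-Z').$$
The key fact is that $\rho$ is nonincreasing in the semidefinite order.

Each later product reveals a linear function of $Z'$ that is chosen from earlier information. Conditioning on it restricts the density to an affine subspace. Hence, given $\mathcal F$, the compression $Y''$ of $Y$ to $V^\perp$ has density proportional to $\tilde\rho(Y'')e^{-n\|Y''\|_F^2/4}$, with $\tilde\rho$ nonincreasing. Completing the square gives
$$\int e^{\frac t2y^\top Y''y}\tilde\rho(Y'')e^{-\frac n4\|Y''\|_F^2}\,dY''=e^{nt^2|y|^4/4}\int\tilde\rho(Y''+tyy^\top/n)e^{-\frac n4\|Y''\|_F^2}\,dY''.$$
Since $\tilde\rho(Y''+tyy^\top/n)\le\tilde\rho(Y'')$, (B.8) follows.

**Step 5: conclusion.** Choose $\delta$ to be a small multiple of $\varepsilon/R$. For a fixed path, let $\tilde G$ be $G(m)$ with $(m,Ym)$ replaced by $(\tilde m,Y\tilde m)$. It is $\mathcal F$-measurable, and $|\tilde G-G(m)|\le\varepsilon$ on $\Omega$. Let
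$$E=\{\dim V_0\le R/\varepsilon,\ |m|^2\ge\underline q,\ \tilde G\le\tau+\varepsilon\}\in\mathcal F .$$

Suppose that $\Omega$ holds, $T_\Delta<0$ and $|\Pi_{V_0}x|^2\ge\underline q+2\varepsilon$. Take a path at whose end $x$ is calibrated. By (B.5), $|m|^2\ge\underline q+\varepsilon$. Since $T_\Delta<0$, we have $G(m)<\tau$, so $E$ holds.

For each path, use (2.1) and (B.6), drop the indicator of $\Omega$, and condition on $\mathcal F$. Then (B.8), (B.5) and (B.7) give
$$\mathbb Q_1(x\text{ calibrated},\ E,\ \Omega)\le e^{O(\varepsilon)n}\,\mathbb E_{\mathbb Q_0}\big[e^{n\tilde G}\mathbf 1_E\big].$$
On $E$ we have $\tilde G\le\tau+\varepsilon$, and on $E\cap\Omega$ we also have $\tilde G\le G^*+\varepsilon$. By Proposition A.5,
$$\mathbb E_{\mathbb Q_0}\big[e^{n\tilde G}\mathbf 1_E\big]\le e^{n(\tau+\varepsilon)}\Big(\mathbb E_{\mathbb Q_0}\min\{1,e^{n(G^*-\tau)}\}+\mathbb Q_0(\Omega^c)\Big)\le e^{-n(I_1(s)-O(\varepsilon))}.$$
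Sum over paths and add (B.4). Since $I_1(s)\le I_1(s_*)=\mathcal C(t)$, this proves (B.3).

### B.3 Proof of Theorem 3.2: computation and the graph model

**Regularity.** Call $Y$ *regular* if
$$|Yw|_1\le R'\big(|w|_1^{1/2}+d^{-1/2}\big)\qquad\text{for all }w\in[-1,1]^n .$$
For a large constant $R'$, irregularity is negligible under all four laws. In the Gaussian model this follows from a bound on $\|Y\|$.

In the graph model, fix $b\in\{\pm1\}^n$ and a set $S$ of nodes. Given $x$, the variable $b^\top Y\mathbf 1_S$ has mean at most $t|S|$ and variance at most $4|S|$. It is a sum of independent terms bounded by $2/\sqrt d$. Bernstein's inequality and a union bound over the $4^n$ pairs $(b,S)$ give the estimate for indicator vectors. Integrating over the level sets of $w_+$ and $w_-$ gives it for all $w$.

Every $m\in\mathcal M$ is the output of a binary *formula* of depth $K+1$, with leaves $Xw$ and coefficients in $[-1,1]$. Its *score* is the minimum that appears in the definition of $T$. Since $X_{ii}\le H/n$ and $\operatorname{tr}X\le H$, the leaves have entries bounded by $H$. So all vectors in the formula have entries bounded by $2^{K+1}H$.

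Suppose the leaves, the coefficients and the matrix–vector products are each perturbed by at most $\zeta$, measured in $|\cdot|_1$ for vectors, and that the leaves remain bounded by $H$. For regular $Y$, induction on the depth shows that
$$\text{the score changes by a quantity that tends to }0\text{ as }\zeta\to0\text{ and }d\to\infty,\tag{B.9}$$
uniformly in $n$, $Y$ and the formula.

**Computation.** The matrix $X$ maximizes
$$f_Y(X')=\operatorname{tr}\big((Y-(2+\varepsilon)I)X'\big)-\tfrac12\|X'\|_F^2$$
over $\mathcal X$. By strong concavity, for $X'\in\mathcal X$,
$$f_Y(X)-f_Y(X')\ge\tfrac12\|X-X'\|_F^2 .\tag{B.10}$$
So the ellipsoid method finds $X$ to any fixed accuracy in polynomial time. At most $H/\zeta$ of its eigenvalues exceed $\zeta$, so $\mathcal U_0$ has a $2\zeta$-net of bounded size. Discretizing the coefficients leaves a bounded number of formulas, each evaluated in $O(n^2)$ operations. By (B.9), the best score $\widehat T$ satisfies $|\widehat T-T|\le\varepsilon/8$ for regular $Y$ and large $d$. With (B.3), this proves the theorem in the Gaussian model.

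**A small net for the semidefinite program.** For each $\zeta'>0$ there is a deterministic set $\mathcal X_0\subset\mathcal X$ of size $e^{O(n)}$ such that
$$\max_{\mathcal X_0}f_Y\ge f_Y(X)-\zeta'\qquad\text{for all regular }Y .$$

To prove this, write $X_{ij}=\frac Hn\,a_i^\top a_j$ with Euclidean norms $\|a_i\|\le1$. Let $\Gamma$ be an $N\times n$ matrix of independent $N(0,1/N)$ entries. Project $\Gamma a_i$ onto the unit ball of $\mathbb R^N$, and round it to a fixed $N^{-1/2}$-net of that ball. The result $\hat a_i$ satisfies $\mathbb E\|\hat a_i-\Gamma a_i\|^2\le6/N$. Put $\hat X_{ij}=\frac Hn\hat a_i^\top\hat a_j$. This matrix lies in a fixed subset of $\mathcal X$ of size $C_N^n$.

Regularity gives $b^\top Yb'\le2R'n$ for all sign vectors $b,b'$. Grothendieck's inequality, applied in the Hilbert space of square-integrable random vectors, gives $|\mathbb E\operatorname{tr}(Y(\hat X-X))|\le CHR'/\sqrt N$. The other two terms of $f_Y$ change by $O(H^2/\sqrt N)$ in expectation. For large $N$, some realization of $\hat X$ therefore has the required value.

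**Approximation by a simple function.** A *transcript* consists of:

- a matrix $\hat X\in\mathcal X_0$;
- a formula with coefficients in a $\zeta'$-grid and leaves $\hat Xw$, with each $w$ in a $\zeta'$-net of $\{|w|\le1\}$;
- for each product $Yw'$ in the formula, and for the product $Ym$ in its score, a claimed value $\hat z$ from a $\zeta'$-net in $|\cdot|_1$ of the ball $\{|z|_1\le2^{K+2}HR'\}$.

There are $e^{O(n)}$ transcripts. Evaluate each one using its claimed values. Its vectors and its claimed score then do not depend on $Y$, and the claimed score is bounded by a constant. Its *defect* is the largest of
$$\max_{X'\in\mathcal X_0}f_Y(X')-f_Y(\hat X)\qquad\text{and the errors}\qquad|\hat z-Yw'|_1=\max_{b\in\{\pm1\}^n}(b,\hat z-Yw').$$
The defect is a maximum of $e^{O(n)}$ affine functions of $Y$ with coefficients $O(1/n)$. So for any constant $\Upsilon>0$, the function
$$S(Y)=\max_{\text{transcripts}}\{\text{claimed score}-\Upsilon\cdot\text{defect}\}$$
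is simple.

Let $Y$ be regular and $d$ large. By (B.9) and (B.10), there is $\zeta>0$ such that, whenever $\zeta'\le\zeta$, a transcript with defect at most $\zeta$ has claimed score at most $T+\varepsilon/50$. Choose $\Upsilon$ so large that transcripts with a larger defect have penalized score below $T$. Then $S\le T+\varepsilon/50$.

Conversely, round an optimal formula, choosing $\hat X$ to be optimal in $\mathcal X_0$ and choosing the claimed values successively. This gives a transcript with defect at most $\zeta'$ whose claimed score tends to $T$ as $\zeta'\to0$ and $d\to\infty$. For small $\zeta'$ we therefore have $|S-T|\le\varepsilon/50$.

**Transfer.** For regular $Y$, rejection implies $T\ge-5\varepsilon/8$, and acceptance implies $T<-3\varepsilon/8$. Apply Lemma A.7 to $S$ with slack $\varepsilon/50$. Up to negligible terms,
$$\mathbb P_0(\text{reject})\le e^{o(n)}\mathbb Q_0(T\ge-\varepsilon),\qquad \mathbb P_1(\text{accept})\le e^{o(n)}\mathbb Q_1(T<-\varepsilon/4).$$
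The theorem follows from (B.3). ∎

### B.4 Proof of Proposition 3.3

Reject when $\max_x(x,Yx)\ge1.8$. Since $(x,Wx)\sim N(0,2/n)$, the type I error is at most $2^ne^{-0.81n}\le e^{-0.1n}$. The type II error is at most $e^{-n(t-1.8)^2/4}$.

For the lower bound we use the map of [3]. Given $N=\lceil n/\gamma\rceil$ samples with span $V$, draw the eigenvalues of $W$. Assign the $N$ smallest to a uniformly random orthonormal basis of $V$, and the others to a uniformly random orthonormal basis of $V^\perp$. For null samples, the resulting matrix $Y$ has law $\mathbb Q_0$.

For spiked samples, the smallest singular value of the sample matrix is at least $(1-o(1))(\sqrt n-\sqrt N)$ with high probability. Hence
$$|\Pi_Vx|^2\le\frac{1-\vartheta}{(\sqrt\gamma-1)^2}+o(1).$$
Take $\gamma$ close to $1$, and then $\vartheta$ close to $1$. Then $(x,Yx)\ge1.9$ with probability $1-o(1)$.

Given $x$, the spiked samples have density at most $(1-\vartheta)^{-N/2}\le e^{cn}$ with respect to the null samples, where $c$ does not depend on $t$. The same bound holds for the law of $Y$ with respect to $\mathbb Q_0$. By (2.1), a test with type II error $\beta_n$ accepts the spiked output with probability at most
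$$o(1)+e^{n(c-0.95t+t^2/4)}\beta_n .$$
If its type II exponent is at least $(t-1.8)^2/4$ and $t>20c$, this tends to zero. If also $\alpha_n\to0$, the test composed with the map contradicts (W). ∎

### B.5 Proof of Proposition 4.1

Take a finite $\zeta$-net of the compact set. At each point of the net run the test of Theorem 3.2, using $-Y$ when the point is negative. Reject if any of these tests rejects. A finite union does not change the type I exponent.

Suppose $|t-t'|\le\zeta$. By (B.1), the two alternatives have density ratio at most $e^{C\zeta n}$ when $Y$ is regular and $\Sigma\le n$. The complementary event is negligible under both. So the test built for $t'$ loses at most $C\zeta$ in its type II exponent when the truth is $t$. Finally, $b(t)$ is continuous, because $I_0$ and $I_1$ are jointly continuous in $(s,t)$ and $I_0$ is strictly increasing in $s$. Taking $\zeta$ small completes the proof. ∎
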